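\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\Tr}{\mathrm{T}}
\newcommand{\Ho}{\mathit{Ho}}
\newcommand{\cyl}{\mathit{cyl}}
\newcommand{\Cyl}{\mathit{Cyl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\simp}{\Delta^{\circ}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{A short proof that stable simplicial descent categories\\ induce triangulated structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rodr\'iguez Gonz\'alez proved that cofiber sequences triangulate the homotopy category of a stable simplicial descent category, and that descent functors respect this structure. We give a short proof directly from the axioms. It uses no homotopy relation, no cofibrations, no cogroup structures and no geometric construction of a sign. The main observation is formal: in a pointed category with finite coproducts and an invertible suspension, additivity and the rotation axiom follow from the remaining axioms, once the triangle on $A\to 0$ is prescribed.
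\end{abstract}

\section*{Introduction}

Two of the requirements on a triangulated category involve signs: the category must be additive, and a rotated triangle must end with $-\Sigma u$. For a localization $\Ho\D=\D[\E^{-1}]$ of a non-additive category, they are usually the delicate ones. The method of Quillen \cite{Q} is to build a comultiplication on $\Sigma A$ out of cylinders, and to show by means of homotopies that reversing a cylinder gives the inverse.

A \textit{simplicial descent category} \cite{R0} has a `simple' functor $\s:\simp\D\to\D$ which behaves like geometric realization, and which provides $\D$ with cones and a suspension $\Sigma$. It is \textit{stable} if $\Sigma$ is an autoequivalence of $\Ho\D$. Our purpose is to give a new proof of the main theorem of Rodr\'iguez Gonz\'alez's paper \cite{R1}.

\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{Let $\D$ be a stable simplicial descent category. Then $\Ho\D$ is additive, and $\Sigma$ together with the cofiber sequences makes it a triangulated category. Descent functors between stable simplicial descent categories induce triangulated functors.}
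\medskip

The proof in \cite{R1} develops a homotopy relation based on iterated cylinders, a calculus of fractions, a simplicial minus sign and a cogroup structure on $\Sigma A$. A second proof, for a revised list of axioms, appears in \cite{R2}. There $\simp\D$ is made into a category of cofibrant objects, its localization is shown to be equivalent to $\Ho\D$, and the triangulation is imported from Brown's theory \cite{Br}. The most economical complete account of this last step that we know is Schwede's \cite[Appendix A]{S}. It starts from the calculus of fractions, constructs a collapse map $\Sigma A\to\Sigma A\sqcup\Sigma A$ and an involution of $\Sigma A$ in the model, and uses them to prove additivity and rotation. There are parallel theorems for stable $\infty$-categories \cite[\S1.1.2]{L} and stable derivators \cite{G}, which would first require the construction of such an enhancement of $\Ho\D$.

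We need none of these constructions. In section 1 we derive three properties of the double mapping cylinder. In section 2 we describe the morphisms of $\Ho\D$ as roofs modulo strictly commutative diagrams. In section 3 we check the axioms that make sense without signs; the octahedron comes from a single commutative square of cones. The rest follows from the formal result of section 4.

\medskip
\noindent\textbf{Theorem \ref{formal}.} \textit{Let $\T$ be a category with a zero object, finite coproducts and an autoequivalence $\Sigma$. If a class of triangles satisfies the existence axiom} TR 1$'$ \textit{of definition \ref{axioms}, together with} TR 3 \textit{and} TR 4\textit{, then $\T$ is additive and this class is a triangulation.}
\medskip

Section 5 puts the pieces together. Only elementary category theory is used without proof. The unstable results of \cite{R1} are not needed, and we do not reprove them.

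Several ingredients are adapted from earlier work. The lemmas of section 1 are versions of results in \cite{R0}. Section 2 follows the idea of Jardine's cocycle categories \cite[\S1]{J}. Presenting triangles by squares with an acyclic corner is standard \cite{L,G}. Our proof of additivity imitates the classical one for abelian categories (\cite[chapter 2]{F}, \cite[\S1.6]{Bo}), with weak kernels in place of kernels; as in \cite[Proposition A.8]{S}, it shows directly that coproducts are products. For additive categories, Nakaoka and Palu already obtain rotation from axioms of octahedral type \cite[Proposition 3.22]{NP}. Finally, we borrow from May \cite[\S2]{M} the reduction of TR 3 to the diagonal of a square, and the deduction of one half of TR 2 from the other.

\section{Cylinders in simplicial descent categories}

We write $\simp\D$ for the category of simplicial objects in $\D$, and $A\times\Delta$ for the constant object with value $A$. We work in a universe for which $\D$ is small.

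\begin{defi}\cite[\S1]{R1}
A \textit{simplicial descent category} consists of a category $\D$, a class $\E$ of maps called \textit{equivalences}, and a functor $\s:\simp\D\to\D$, with the following properties and data. We put $\Ho\D=\D[\E^{-1}]$ and $\R A=\s(A\times\Delta)$.
\begin{itemize}
\item[(S1)] $\D$ has finite coproducts, an initial object $0$ and a final object $\ast$.
\item[(S2)] $\E$ consists exactly of the maps that become invertible in $\Ho\D$, and $\E\sqcup\E\subseteq\E$. One calls $A$ \textit{acyclic} when $(A\to\ast)\in\E$.
\item[(S3)] The canonical maps $\s X\sqcup\s Y\to\s(X\sqcup Y)$ lie in $\E$.
\item[(S4)] For bisimplicial $Z$, the functors $\s(n\mapsto Z_{n,n})$ and $\s(n\mapsto\s(m\mapsto Z_{n,m}))$ are related by an isomorphism $\mu$ in the functor category localized at the objectwise equivalences.
\item[(S5)] There is a natural map $\lambda:\R A\to A$ in $\E$, with a natural one-sided inverse $\rho:A\to\R A$.
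\item[(S6)] $\s$ takes degreewise equivalences into $\E$.
\item[(S7)] A map $f$ of $\D$ lies in $\E$ if and only if its cone $c(f)$, defined below, is acyclic.
\item[(S8)] The class $\s^{-1}\E$ is invariant under the functor $\Upsilon$ that reverses the order of faces and degeneracies.
\end{itemize}
The definition also imposes a compatibility between $\lambda$ and $\mu$, which we will not use. Note that $\rho\in\E$, and $\rho=\lambda^{-1}$ in $\Ho\D$.
\end{defi}

An adjunction between functors that preserve equivalences passes to the localizations, since the unit, the counit and the triangle identities do. Also, localization commutes with finite products of categories. Applying this to the adjoints of $\D\to\D\times\D$ and of $\D\to\{\mathrm{pt}\}$, we see that \textit{finite coproducts and the final object of $\D$ remain so in $\Ho\D$}. In particular, acyclicity is invariant under isomorphism in $\Ho\D$.

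\begin{defi}
Let $S=(C\xleftarrow{g}A\xrightarrow{f}B)$ be a \textit{span} in $\D$. The simplicial object $\Cyl(S)$ is obtained from the cylinder $n\mapsto\coprod_{\Delta[1]_n}A$ by attaching its ends to $C$ and $B$. Thus
$$\Cyl(S)_n=\coprod_{\sigma\in\Delta[1]_n}S(\bar\sigma),$$
where $\bar\sigma$ is the left or the right vertex of the span for the two constant simplices, and the middle vertex for all others. Put $\cyl(S)=\s\Cyl(S)$. The inclusions $I$ of $B\times\Delta$ and $J$ of $C\times\Delta$ give natural maps
$$i=\s(I)\rho:B\to\cyl(S),\qquad j=\s(J)\rho:C\to\cyl(S).$$
The \textit{cone} of $f$ is $c(f)=\cyl(\ast\leftarrow A\xrightarrow{f}B)$, and the \textit{suspension} of $A$ is $\Sigma A=c(A\to\ast)$.
\end{defi}

By (S2) and (S6), \textit{$\cyl$ takes termwise equivalences of spans into $\E$}. We use this without further mention. In particular $\Sigma$ induces an endofunctor of $\Ho\D$. If $\phi$ is a map of diagrams, $c(\phi)$ denotes the diagram of termwise cones. The constant span with value $T$ is written $\underline{T}$.

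\begin{lema}\label{fubini}
For a map of spans $\phi:S\to S'$ there is an isomorphism $\cyl(c(\phi))\cong c(\cyl(\phi))$ in $\Ho\D$, natural in $\phi$.
\end{lema}

\begin{proof}
Consider the $3\times3$ diagram $X$ with rows $X(a,-)=(\ast\leftarrow S(a)\to S'(a))$. Applying $\Cyl$ in both variables gives a bisimplicial object
$$Z_{n,m}=\coprod_{\sigma\in\Delta[1]_n}\ \coprod_{\tau\in\Delta[1]_m}X(\bar\sigma,\bar\tau).$$
By (S3) and (S6) there are natural equivalences from $\cyl(a\mapsto\cyl X(a,-))$ to the iterated simple of $Z$, and from $\cyl(b\mapsto\cyl X(-,b))$ to the iterated simple of its transpose. The two bisimplicial objects have the same diagonal, so (S4) gives
$$\cyl(c(\phi))\cong\cyl\big(\cyl(\underline{\ast})\leftarrow\cyl(S)\to\cyl(S')\big).$$
As $\cyl(\underline{\ast})=c(1_\ast)$ is acyclic by (S7), the right side maps to $c(\cyl(\phi))$ by an equivalence.
\end{proof}

\begin{lema}\label{ends}
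Let $S=(C\xleftarrow{g}A\xrightarrow{f}B)$. If $f\in\E$ then $j\in\E$, and if $g\in\E$ then $i\in\E$.
\end{lema}

\begin{proof}
Assume $f\in\E$. We have $\s(J)=\cyl(\phi)$ for the obvious map $\phi:(C\leftarrow0\to0)\to S$. In the span
$$c(\phi)=\big(c(1_C)\leftarrow c(0\to A)\xrightarrow{h}c(0\to B)\big)$$
the left term is acyclic and $h\in\E$. Hence $c(\s J)\cong\cyl(c(\phi))\cong c(h)$ is acyclic, and $\s J\in\E$ by (S7). The second claim follows from the first and (S8), because $\Upsilon\Cyl(S)\cong\Cyl(B\leftarrow A\to C)$, with $I$ and $J$ interchanged.
\end{proof}

Consider now a commutative square in $\D$ extending the span $S$:
\begin{equation}\label{square}
\vcenter{\xymatrix@R=16pt@C=22pt{A\ar[r]^f\ar[d]_g&B\ar[d]^{g'}\\ C\ar[r]^{f'}&T.}}
\end{equation}
It gives a map $\Cyl(S)\to T\times\Delta$, whose simple is a natural map
\begin{equation}\label{collapse}
r:\cyl(S)\to\R T\qquad\text{with}\qquad ri=\rho g',\quad rj=\rho f'.
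\end{equation}
We call the square \textit{cocartesian} if $r\in\E$. This property is invariant under termwise equivalences of squares.

\begin{lema}\label{cocart}
\textbf{a)} A square in which two parallel sides lie in $\E$ is cocartesian.\\
\textbf{b)} The termwise cone of a map between cocartesian squares is cocartesian.
\end{lema}

\begin{proof}
Part a) follows from lemma \ref{ends} and (\ref{collapse}). Applied to the constant square, it shows that (\ref{square}) is cocartesian if and only if $\cyl(S)\to\cyl(\underline{T})$ is in $\E$. Let a map of cocartesian squares consist of $\phi:S\to S'$ and $t:T\to T'$. Then $c(\cyl(\phi))\to c(\cyl(\underline{t}))$ is in $\E$. By the naturality in lemma \ref{fubini}, so is $\cyl(c(\phi))\to\cyl(\underline{c(t)})$.
\end{proof}

\section{Morphisms of the homotopy category}

A \textit{roof} $(f,w)$ from $A$ to $B$ is a diagram $A\xrightarrow{f}T\xleftarrow{w}B$ in $\D$ with $w\in\E$. Let $\sim$ be the equivalence relation generated by $(f,w)\sim(tf,tw)$ for $t\in\E$, and write $[f,w]$ for the class of a roof.

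\begin{prop}\label{roofs}
The rule $[f,w]\mapsto w^{-1}f$ is a bijection from the classes of roofs from $A$ to $B$ onto $\Hom_{\Ho\D}(A,B)$.
\end{prop}

\begin{proof}
Fix $B$ and let $F(A)$ be the set of classes. Precomposition makes $F$ a contravariant functor on $\D$. We claim that $e^\ast:F(A')\to F(A)$ is bijective when $e:A\to A'$ is in $\E$.

Given $[f,w]\in F(A)$, form $\cyl(A'\xleftarrow{e}A\xrightarrow{f}T)$ and put $e_![f,w]=[j,iw]$. This is a roof by lemma \ref{ends}. Its class is well defined, because $i,j$ are natural and $\cyl$ preserves equivalences. If $f=f'e$, then (\ref{collapse}) gives $r$ with $ri=\rho$ and $rj=\rho f'$. So $r\in\E$ and
$$e_!e^\ast[f',w]=[rj,riw]=[\rho f',\rho w]=[f',w].$$
In particular $(1_A)_!$ is the identity. Next, the equivalence
$$\cyl(e,1,1):\cyl(A\xleftarrow{1}A\xrightarrow{f}T)\longrightarrow\cyl(A'\xleftarrow{e}A\xrightarrow{f}T)$$
carries the roof $(j,iw)$ to $(je,iw)$. Hence $e^\ast e_!=(1_A)_!$, which proves the claim.

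Therefore $F$ extends to $\Ho\D$. The map $\varepsilon[f,w]=w^{-1}f$ is natural on $\D$, hence on $\Ho\D$. Put $x=[1_B,1_B]$. Then $\varepsilon(\varphi^\ast x)=\varphi$ for every $\varphi:A\to B$ in $\Ho\D$. Conversely $w^\ast[1_T,w]=[w,w]=x$, so that $[f,w]=f^\ast[1_T,w]=(w^{-1}f)^\ast x$. Thus $\varphi\mapsto\varphi^\ast x$ is inverse to $\varepsilon$.
\end{proof}

\section{Cofiber sequences}

In this section we assume that $0\to\ast$ is an equivalence, so that $\ast$ is a zero object of $\Ho\D$. We abbreviate a triangle $A\xrightarrow{u}B\xrightarrow{v}C\xrightarrow{w}\Sigma A$ to $(u,v,w)$.

\begin{defi}\cite[\S3]{R1}
For a map $f:A\to B$ of $\D$, let $\Tr(f)$ be the triangle
$$A\xrightarrow{f}B\xrightarrow{i}c(f)\xrightarrow{p}\Sigma A,$$
where $p$ is induced by $B\to\ast$. The \textit{cofiber sequences} are the triangles of $\Ho\D$ isomorphic to some $\Tr(f)$.
\end{defi}

The triangle $\Tr(f)$ is functorial for commutative squares of $\D$. A square $(a,b):f\to f'$ with $a,b\in\E$ induces an isomorphism of triangles in $\Ho\D$.

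\begin{defi}\label{axioms}
Let $\T$ be a category with a zero object and an endofunctor $\Sigma$. We consider the following conditions on a class of triangles, called \textit{distinguished}.

\smallskip\noindent
\textbf{TR 1$'$.} The class is closed under isomorphism and contains $A\to0\to\Sigma A\xrightarrow{1}\Sigma A$ for all $A$. Every morphism is the first arrow of a distinguished triangle.

\smallskip\noindent
\textbf{TR 3.} Given distinguished triangles with first arrows $f,f'$, every pair $(\alpha,\beta)$ with $\beta f=f'\alpha$ extends to a morphism of triangles.

\smallskip\noindent
\textbf{TR 4.} Given distinguished triangles $(u,i_u,\partial_u)$, $(v,i_v,\partial_v)$ and $(vu,i_{vu},\partial_{vu})$, there is a distinguished triangle $(\alpha,\beta,(\Sigma i_u)\partial_v)$ such that
\begin{equation}\label{octa}
\alpha i_u=i_{vu}v,\qquad\partial_{vu}\alpha=\partial_u,\qquad\beta i_{vu}=i_v,\qquad\partial_v\beta=(\Sigma u)\partial_{vu}.
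\end{equation}
\end{defi}

\begin{prop}[\textbf{TR 1$'$}]\label{TR1}
Cofiber sequences satisfy \emph{TR 1$'$}.
\end{prop}

\begin{proof}
The prescribed triangle is $\Tr(A\to\ast)$. By proposition \ref{roofs} every morphism has the form $w^{-1}f$, and the triangle $(w^{-1}f,iw,p)$ is isomorphic to $\Tr(f)$.
\end{proof}

\begin{prop}[\textbf{TR 3}]\label{TR3}
Cofiber sequences satisfy \emph{TR 3}. If $\alpha$ and $\beta$ are invertible, the extension can be chosen invertible.
\end{prop}

\begin{proof}
Replacing a roof $(f,w)$ by $(tf,tw)$ changes the triangle $(w^{-1}f,iw,p)$ by the isomorphism $(1,1,c(1,t))$. So, by proposition \ref{roofs}, two maps of $\D$ that agree in $\Ho\D$ have their triangles $\Tr$ related by an isomorphism of the form $(1,1,\gamma)$.

We may assume that the given triangles are $\Tr(f)$ and $\Tr(f')$. Choose successively roofs $\alpha=e^{-1}a$, $f'e^{-1}=w_1^{-1}g_1$ and $w_1\beta=w_2^{-1}b$, and put $w=w_2w_1$, $g=w_2g_1$. Then $\beta=w^{-1}b$, $ge=wf'$ and $ga=bf$ in $\Ho\D$. We obtain
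$$\Tr(f)\xrightarrow{(1,b)}\Tr(bf)\cong\Tr(ga)\xrightarrow{(a,1)}\Tr(g)\xleftarrow{(e,1)}\Tr(ge)\cong\Tr(wf')\xleftarrow{(1,w)}\Tr(f').$$
The backward arrows are invertible, and the composite extends $(\alpha,\beta)$. If $\alpha,\beta$ are invertible then $a,b\in\E$, and the forward arrows are invertible too.
\end{proof}

\begin{lema}\label{boundary}
Let $Q$ be a cocartesian square $(\ref{square})$ whose corner $C$ is acyclic. There is a morphism $\partial_Q:T\to\Sigma A$ of $\Ho\D$, natural in $Q$, such that $(f,g',\partial_Q)$ is a cofiber sequence.
\end{lema}

\begin{proof}
The natural equivalences $T\xrightarrow{\rho}\R T\xleftarrow{r}\cyl(S)\to c(f)$ define an isomorphism $\kappa:T\to c(f)$, and $\kappa g'=i$ by (\ref{collapse}). Take $\partial_Q=p\kappa$.
\end{proof}

\begin{prop}[\textbf{TR 4}]\label{TR4}
Cofiber sequences satisfy \emph{TR 4}.
\end{prop}

\begin{proof}
By two applications of proposition \ref{roofs}, any diagram $A\xrightarrow{u}B\xrightarrow{v}C$ in $\Ho\D$ is isomorphic to one coming from $\D$. By proposition \ref{TR3}, this isomorphism extends to any cofiber sequences chosen on the two maps and on their composite. So we may assume that $u,v$ are maps of $\D$, and we may choose the three cofiber sequences as we like.

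Consider the following commutative squares of $\D$, where $\alpha=c(1_A,v)$ and $\beta=c(u,1_C)$:
$$Q(v):\ \vcenter{\xymatrix@R=18pt@C=30pt{B\ar[r]^v\ar[d]_i&C\ar[d]^{i}\\ c(1_B)\ar[r]^-{c(1,v)}&c(v)}}
\qquad\quad
Q(u,v):\ \vcenter{\xymatrix@R=18pt@C=30pt{c(u)\ar[r]^\alpha\ar[d]_{c(u,1)}&c(vu)\ar[d]^\beta\\ c(1_B)\ar[r]^-{c(1,v)}&c(v).}}$$
Their common corner $c(1_B)$ is acyclic. The square $Q(u,v)$ is the termwise cone of a map from a square with rows $1_A,1_B$ to a square with columns $1_B,1_C$. By lemma \ref{cocart} it is cocartesian.

The maps $i_u:B\to c(u)$ and $i_{vu}:C\to c(vu)$, with the identity on the bottom row, form a map of squares $Q(v)\to Q(u,v)$. For $A=0$ this is a termwise equivalence, by lemma \ref{ends} and because $(0\to\ast)\in\E$. Hence $Q(v)$ is cocartesian for every map $v$ of $\D$.

Lemma \ref{boundary} now attaches to each map $f$ of $\D$ a cofiber sequence $(f,i_f,\partial_f)$, with $\partial_f=\partial_{Q(f)}$. We choose these sequences for $u$, $v$ and $vu$. They are natural in $f$, which gives (\ref{octa}). The same lemma gives the cofiber sequence $(\alpha,\beta,\partial_{Q(u,v)})$, and naturality with respect to $Q(v)\to Q(u,v)$ says that $\partial_{Q(u,v)}=(\Sigma i_u)\partial_v$.
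\end{proof}

\section{Additivity and rotation}

This section does not involve descent categories. We prove the following result.

\begin{thm}\label{formal}
Let $\T$ be a category with a zero object, finite coproducts and an autoequivalence $\Sigma$. If a class of triangles satisfies \emph{TR 1$'$}, \emph{TR 3} and \emph{TR 4}, then $\T$ is additive and this class is a triangulation.
\end{thm}

We keep these hypotheses throughout the section. The starting point is that rotating a triangle \textit{twice} requires no sign, and is a special case of the octahedron.

\begin{lema}\label{double}
If $(u,v,w)$ is distinguished, so is $(w,\Sigma u,\Sigma v)$. For every $X$, the triangles $X\xrightarrow{1}X\to0\to\Sigma X$ and $0\to X\xrightarrow{1}X\to\Sigma0$ are distinguished.
\end{lema}

\begin{proof}
Apply TR 4 to $A\xrightarrow{u}B\to0$, using on $A\to0$ and $B\to0$ the triangles prescribed by TR 1$'$. Equations (\ref{octa}) force $\alpha=w$ and $\beta=\Sigma u$, which is the first claim. For the second, apply the first once and twice to $A\to0\to\Sigma A\xrightarrow{1}\Sigma A$, and use that $\Sigma$ is essentially surjective.
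\end{proof}

Call a composable pair $(f,g)$ \textit{exact} if $gf=0$, every $h$ with $hf=0$ factors through $g$, and every $h$ with $gh=0$ factors through $f$. The equivalence $\Sigma$ preserves and reflects exactness.

\begin{lema}\label{exact}
\textbf{a)} If $(u,v,w)$ is distinguished, any two consecutive maps in the sequence $u,v,w,\Sigma u,\Sigma v,\dots$ form an exact pair.\\
\textbf{b)} Suppose that $hu=0$ implies $h=0$, and that $uh=0$ implies $h=0$. Then $u$ is invertible.
\end{lema}

\begin{proof}
a) We use TR 3 three times. The pair $(1,u)$, from $(1_A,0,0)$ to $(u,v,w)$, gives $vu=0$. If $hu=0$, the pair $(0,h)$, from $(u,v,w)$ to $(0,1_X,0)$, shows that $h$ factors through $v$. If $uh=0$, the pair $(h,0)$, from $(0,0,1_{\Sigma X})$ to $(u,v,w)$, shows that $\Sigma h$ factors through $w$. Since $\Sigma$ is an equivalence, this means that every $h'$ with $(\Sigma u)h'=0$ factors through $w$.

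Write the sequence as $f_0,f_1,\dots$, so that $f_{n+3}=\Sigma f_n$. By lemma \ref{double}, $(f_n,f_{n+1},f_{n+2})$ is distinguished for $n$ even. Hence $(f_n,f_{n+1})$ is exact for even $n\geq2$. For arbitrary $n$, one of $n+3$ and $n+6$ is even, and $\Sigma$ reflects exactness.

b) In a distinguished triangle $(u,v,w)$ we have $vu=0$ and $(\Sigma u)w=0$, so $v=0$ and $w=0$. By exactness $u$ has a right inverse and $\Sigma u$ has a left inverse.
\end{proof}

\begin{prop}\label{additive}
The category $\T$ is additive.
\end{prop}

\begin{proof}
Let $\iota_1,\iota_2$ be the inclusions into $A\sqcup B$. Write $\langle f,g\rangle$ for the map out of $A\sqcup B$ with components $f,g$, and put $\pi_1=\langle1,0\rangle$, $\pi_2=\langle0,1\rangle$. For any map $h$ into $A\sqcup B$,
\begin{equation}\label{kernel}
\pi_2h=0\quad\Longrightarrow\quad h=\iota_1\pi_1h.
\end{equation}
Indeed, choose an exact pair $(\iota_1,t)$. Then $t=t\iota_2\pi_2$, so $th=0$ and $h$ factors through $\iota_1$.

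Fix $X$, and complete $\nabla=\langle1,1\rangle:X\sqcup X\to X$ to a distinguished triangle. Its second map is zero, since $\nabla$ is an epimorphism. Up to isomorphism, its third map is $\Sigma\delta$ for some $\delta:K\to X\sqcup X$. By lemma \ref{exact}, $\delta h=0$ implies $h=0$, and the pair $(\delta,\nabla)$ is exact. Consequently, for $f,g:X\to Y$,
\begin{equation}\label{difference}
f=g\quad\Longleftrightarrow\quad\langle f,g\rangle\delta=0.
\end{equation}

\textit{The maps $\delta_k=\pi_k\delta:K\to X$ are invertible.} By symmetry we may take $k=2$. If $h\delta_2=0$ then $\langle0,h\rangle\delta=0$, so $h=0$ by (\ref{difference}). If $\delta_2h=0$ then $\delta h=\iota_1\delta_1h$ by (\ref{kernel}). Composing with $\nabla$ gives $\delta_1h=0$, so $\delta h=0$ and $h=0$. Now lemma \ref{exact} b) applies.

\textit{The maps $\pi_1,\pi_2$ make $A\sqcup B$ a product.} Given $f:X\to A$ and $g:X\to B$, the map $(f\sqcup g\delta_1\delta_2^{-1})\delta\delta_1^{-1}$ has projections $f$ and $g$. For uniqueness, let $h,h':X\to A\sqcup B$ have the same projections. By (\ref{difference}), both projections of $\langle h,h'\rangle\delta$ vanish. So this map is zero by (\ref{kernel}), and $h=h'$ by (\ref{difference}).

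Thus $\T$ has finite biproducts. As in any such category, the sets of morphisms are commutative monoids and composition is bilinear, the sum $f+g$ being $\nabla$ composed with the map whose projections are $f,g$ \cite[VIII.2]{ML}. In particular $\delta_1+\delta_2=\nabla\delta=0$. Hence $1_X$ has the additive inverse $\delta_2\delta_1^{-1}$, and all these monoids are groups.
\end{proof}

\begin{prop}[\textbf{TR 2}]\label{TR2}
A triangle $(u,v,w)$ is distinguished if and only if $(v,w,-\Sigma u)$ is.
\end{prop}

\begin{proof}
Let $(u,v,w)$ be distinguished. Choose distinguished triangles $(v,j,q)$ on $v$ and $(0,k,l)$ on $vu=0$. Then TR 4 gives $\alpha,\beta$ with
$$\alpha v=kv,\qquad l\alpha=w,\qquad\beta k=j,\qquad q\beta=(\Sigma u)l,\qquad\beta\alpha=0.$$
As $(v,w)$ is exact, $\alpha-k=tw$ for some $t$. Since $lk=0$, we get $ltw=w$. As $(l,0)$ is exact, $l$ has a section $z$. Replacing $t$ by $t+z(1-lt)$ does not change $tw$, so we may assume that $lt=1$. Then $b=-\beta t$ satisfies
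$$bw=-\beta(\alpha-k)=j,\qquad qb=-(\Sigma u)lt=-\Sigma u.$$
So $(1,1,b)$ is a morphism from $(v,w,-\Sigma u)$ to $(v,j,q)$. By lemma \ref{exact}, each $\Hom(X,-)$ takes both triangles, continued by $\Sigma v$, to exact sequences of abelian groups. By the five lemma and Yoneda's lemma, $b$ is invertible. Hence $(v,w,-\Sigma u)$ is distinguished.

Conversely, let $(v,w,-\Sigma u)$ be distinguished, and choose a distinguished triangle $(u,v',w')$. By the first part and lemma \ref{double}, both $(-\Sigma u,\Sigma v,\Sigma w)$ and $(-\Sigma u,\Sigma v',\Sigma w')$ are distinguished. By TR 3 and the five lemma they are related by an isomorphism $(1,1,\gamma)$. Since $\Sigma$ is fully faithful, $(u,v,w)\cong(u,v',w')$.
\end{proof}

\begin{proof}[Proof of theorem \ref{formal}]
The category $\T$ is additive by proposition \ref{additive}, and $\Sigma$ is additive because it is an equivalence. Verdier's TR 1 follows from TR 1$'$ and lemma \ref{double}, and TR 2 is proposition \ref{TR2}. The axioms TR 3 and TR 4 were assumed.
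\end{proof}

\section{The stable case}

\begin{defi}\cite[\S\S1 and 5]{R1}
A simplicial descent category is \textit{stable} if $\Sigma$ is an autoequivalence of $\Ho\D$.

A \textit{descent functor} $\psi:\D\to\D'$ preserves equivalences, and the canonical maps $\psi A\sqcup\psi B\to\psi(A\sqcup B)$ and $\psi(\ast)\to\ast'$ lie in $\E'$. Moreover, there is an isomorphism $\Theta:\psi\s\to\s'\psi$ in the localized functor category, compatible with $\lambda,\lambda'$ and with $\mu,\mu'$. We only use the first compatibility, which says that $\lambda'_{\psi B}\Theta_{B\times\Delta}=\psi(\lambda_B)$ in $\Ho\D'$.
\end{defi}

\begin{thm}\label{main}
Let $\D$ be a stable simplicial descent category. Then $\Ho\D$ is additive, and $\Sigma$ together with the cofiber sequences makes it a triangulated category. Descent functors between stable simplicial descent categories induce triangulated functors.
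\end{thm}

\begin{proof}
We first see, as in \cite{R1}, that $\Ho\D$ is pointed. Since $\Sigma$ is an equivalence, $\Sigma0$ is initial in $\Ho\D$. So $i:\ast\to\Sigma0$ goes from a final object to an initial one, and is therefore invertible. Thus $(0\to\ast)\in\E$. Propositions \ref{TR1}, \ref{TR3} and \ref{TR4} now apply, and theorem \ref{formal} gives the first assertion.

Let $\psi:\D\to\D'$ be a descent functor. The induced functor on homotopy categories preserves the zero object and binary coproducts, so it is additive. For $f:A\to B$ in $\D$, put $S=(\ast\leftarrow A\to B)$ and consider
$$c'(\psi f)\longleftarrow\s'\Cyl(\psi S)\longrightarrow\s'\psi\Cyl(S)\xrightarrow{\Theta^{-1}}\psi c(f).$$
The first map is induced by $\psi(\ast)\to\ast'$, and the second by the canonical maps for coproducts. Both lie in $\E'$ by (S2) and (S6). We get an isomorphism $\theta_f:c'(\psi f)\to\psi c(f)$ of $\Ho\D'$, natural in $f$. Since $\Theta_{B\times\Delta}^{-1}\rho'_{\psi B}=\psi(\rho_B)$, the naturality of $\Theta$ with respect to $I$ gives $\theta_fi'=\psi(i)$.

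Define $\xi_A:\psi\Sigma A\to\Sigma'\psi A$ as $\theta_{A\to\ast}^{-1}$ followed by the equivalence $p':c'(\psi A\to\psi(\ast))\to\Sigma'\psi A$. This isomorphism is natural on $\D$, hence on $\Ho\D$. The naturality of $\theta$ with respect to $f\to(A\to\ast)$ gives $\xi_A\psi(p)\theta_f=p'$. So $(1,1,\theta_f)$ is an isomorphism from $\Tr(\psi f)$ to $(\psi f,\psi i,\xi_A\psi p)$, and $(\psi,\xi)$ is a triangulated functor.
\end{proof}

The consequence for diagram categories drawn in \cite{R1} follows as it does there.

\begin{cor}
Let $\D$ be stable, and suppose that $\Sigma$ is already an autoequivalence of $\D$. Then $\Ho(\D^{\mathcal I})$ is triangulated for each small category $\mathcal I$, and restriction along a functor $\mathcal I\to\mathcal J$ is triangulated.
\end{cor}

\begin{proof}
The axioms hold objectwise in $\D^{\mathcal I}$, and restriction is a descent functor with $\Theta=1$. A quasi-inverse of $\Sigma$ preserves $\E$, because $\Sigma$ reflects isomorphisms of $\Ho\D$. Applied objectwise, it induces a quasi-inverse of the suspension of $\Ho(\D^{\mathcal I})$. So $\D^{\mathcal I}$ is stable and theorem \ref{main} applies.
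\end{proof}

\end{document}
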